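# Pencils of Lie algebroids and companion forms of smooth Nijenhuis tensors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cotangent lift attaches to a Nijenhuis tensor $L$ a pencil of Lie algebroids with anchors $L-\lambda$. A Frobenius theorem for this pencil, with complex $\lambda$ and modulo the characteristic polynomial, is proved in the $C^\infty$ category. It yields both companion forms of a smooth gl-regular Nijenhuis tensor at every point, however the eigenvalues collide or leave the real axis. At arbitrary singular points these forms were known only for real analytic tensors. A Poincaré lemma for the operator $f\mapsto d(L^*df)$ and a normal form for a class of bi-Hamiltonian structures are derived.

Keywords: Nijenhuis tensor, Lie algebroid, cotangent lift, companion form, conservation law, division theorem

MSC 2020: 53A45, 53D17, 35N10, 32Q65

## 0. Introduction

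Three tools are put together below: the pencil of Lie algebroids that the cotangent lift associates with a Nijenhuis tensor, a division theorem on a closed set, and a blow-down which converts an equation of mixed type into an elliptic system. They show that every smooth gl-regular Nijenhuis tensor has a first and a second companion form near every point. The principal statements are Theorems 6–8. Everything is local and of class $C^\infty$.

A $(1,1)$-tensor $L$ on an $n$-dimensional manifold $M$ is *Nijenhuis* if its Frölicher–Nijenhuis square $[L,L]^{F-N}$ vanishes. It is *gl-regular* if all its eigenspaces are one-dimensional or, equivalently, if $L^*$ has a cyclic covector at each point. Put
$$\chi=\det(\lambda-L)=\lambda^n-f_1\lambda^{n-1}-\dots-f_n .$$
Coordinates $(x_k)$ give the *first companion form* of $L$ if
$$L^*dx_k=f_k\,dx_1+dx_{k+1},\qquad k=1,\dots,n,\quad dx_{n+1}=0. \tag{0.1}$$
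Coordinates $(y_k)$ give the *second companion form* if
$$L^*dy_k=dy_{k+1}\quad(k<n),\qquad L^*dy_n=f_n\,dy_1+\dots+f_1\,dy_n. \tag{0.2}$$

Bolsinov, Konyaev and Matveev [3] proved that a real analytic gl-regular Nijenhuis tensor has both forms at every point. In [4] they matched the two kinds of coordinates with the regular symmetries and the regular conservation laws of the system $u_t=L(u)u_x$. For smooth tensors, normal forms are available where the Jordan type is locally constant or where $df_1,\dots,df_n$ are independent ([2], [4], [15]).

The proof in [3] rests on the Cauchy–Kovalevskaya theorem and leaves the general smooth case open; no later solution is known to us. The difficulty is that real and non-real eigenvalues may alternate in every neighbourhood of a point. The equations for the coordinates then change type, and a smooth equation of changing type may have only constant solutions [13].

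In Section 1 we use the idea of Grabowski and Urbański [6] that the cotangent lift turns a Nijenhuis tensor into a linear Poisson tensor, that is, into a Lie algebroid. Applied to $L-\lambda$, it produces a one-form which is integrable modulo $\chi$.

Section 2 contains the division theorem. Section 3 solves the integration problem on a surface, and Section 4 extends the solution to any dimension along the flows of real sections of the algebroids.

The companion forms are obtained in Section 5. In Section 6 we solve the equation $d(L^*df)=\sigma$ and characterize locally the cotangent lifts of gl-regular Nijenhuis tensors.

## 1. The pencil of Lie algebroids of a Nijenhuis tensor

We fix a point $0\in M$ and assume $n\ge2$, the case $n=1$ being trivial. In [6] two lifts $\mathcal G$ and $\mathcal H$ of vector-valued forms from $M$ to $T^*M$ are studied. The first maps the Frölicher–Nijenhuis bracket into the Schouten bracket, and the second preserves the Frölicher–Nijenhuis bracket ([6, Theorem 24]). The identity tensor is central for this bracket, so $L-\lambda$ is Nijenhuis whenever $L$ is. This gives the following known statement, in which $d_L=i_L\circ d-d\circ i_L$.

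**Theorem 1** ([6], [7]). *Let $L$ be Nijenhuis and $\lambda\in\mathbb C$. Then $\mathcal G(L-\lambda)$ is a linear Poisson tensor. Up to an overall sign, the corresponding Lie algebroid on the complexified tangent bundle has anchor $L-\lambda$ and exterior derivative $d_L-\lambda d$. In particular, the image of $L-\lambda$ on vector fields is closed under the Lie bracket, and*
$$(d_L-\lambda d)\circ(L-\lambda)^*=(L-\lambda)^*\circ d, \tag{1.1}$$
*where $(L-\lambda)^*$ acts on all arguments of a form.*

Let $\lambda_0$ be a root of $\chi(0,\cdot)$ and put $o=(0,\lambda_0)\in M\times\mathbb C$. We denote by $\mathcal E$ the ring of germs at $o$ of smooth complex functions, and by $\mathcal O\subset\mathcal E$ the kernel of $\bar\partial=\partial/\partial\bar\lambda$. Unless otherwise stated, $d$, vector fields and forms refer to the variables of $M$, and $\lambda$ is a parameter. The sign $\equiv$ means equality modulo $\chi\mathcal E$.

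Since $\chi\ne0$ on a dense set, $\mathcal O\cap\chi\mathcal E=\chi\mathcal O$. If $\alpha$ is a nowhere vanishing one-form, then a form $\varphi$ satisfies $\varphi\wedge\alpha\equiv0$ exactly when $\varphi\equiv0$ on $\ker\alpha$. We write
$$KF(\lambda)=\frac1\pi\int_{\mathbb C}\frac{F(\zeta)}{\lambda-\zeta}\,dA(\zeta)$$
for the Cauchy transform, so that $\bar\partial KF=F$. It is applied to germs after a cut-off.

If a one-form $\alpha$ is polynomial in $\lambda$ with real coefficients, we put
$$\alpha'=\frac{\alpha(\lambda)-\alpha(\bar\lambda)}{\lambda-\bar\lambda}.$$
This form is real and smooth, it equals $\partial_\lambda\alpha$ for real $\lambda$, and $\alpha=\operatorname{Re}\alpha+i\operatorname{Im}\lambda\cdot\alpha'$.

Now let $L$ be gl-regular and let $\omega_1$ be a real one-form which is cyclic at $0$. The forms defined by $\omega_{k+1}=L^*\omega_k-f_k\omega_1$ give a coframe $\omega_1,\dots,\omega_n$, and $\omega_{n+1}=0$ by the Cayley–Hamilton theorem. Hence
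$$\alpha=\sum_{k=1}^n\lambda^{n-k}\omega_k\qquad\text{satisfies}\qquad(\lambda-L)^*\alpha=\chi\,\omega_1. \tag{1.2}$$
It is a Veronese curve of covectors in the sense of [5].

**Theorem 2.** *If $L$ is gl-regular and Nijenhuis, then*
$$\operatorname{Re}\alpha\wedge\alpha'\neq0,\qquad d\alpha\wedge\alpha\equiv0,\qquad d\chi\wedge\alpha\equiv0. \tag{1.3}$$

*Proof.* The coefficient of $\omega_n\wedge\omega_{n-1}$ in $\operatorname{Re}\alpha\wedge\alpha'$ is $1$.

Let $(e_k)$ be the dual frame. The fields $(\lambda-L)e_{k+1}=\lambda e_{k+1}-e_k$ span $\ker\alpha$. Moreover, $\alpha((\lambda-L)e_1)=\chi$ and $\alpha(e_n)=1$. Thus the image of the anchor is $\{X:\alpha(X)\equiv0\}$.

By Theorem 1, for $X,Y\in\ker\alpha$ this image contains $[X,Y]$ and $[X,\chi e_n]$. The first inclusion gives $d\alpha(X,Y)\equiv0$, and the second gives $X\chi\equiv0$. ∎

**Example.** For $n=2$, the tensor (0.1) is Nijenhuis exactly when $(\partial_{x_1}-\lambda\partial_{x_2})\chi\equiv0$. Let $\phi(z)=e^{-2/z}\sin(1/z)$. For $x$ small and $x_2>0$, the function $\lambda^2+\phi(x_2+\lambda x_1)$ has two zeros in the disc $|\lambda|<x_2/2$, by Rouché's theorem. Let $\chi$ be the monic polynomial with these zeros, and put $\chi=\lambda^2$ for $x_2\le0$. The Cauchy estimates show that $\chi$ is smooth. The resulting Nijenhuis tensor has eigenvalues $\pm\sqrt{-\phi(x_2)}$ on the line $x_1=0$, so they pass infinitely often from real to imaginary values near the origin.

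## 2. Division on a closed set

The next theorem lies between the division theorems of Weierstrass and Malgrange. Its proof adapts the method of Mather [9] and Nirenberg [12].

**Theorem 3.** *Let $W\ni0$ be the closure of an open set in $\mathbb R^k\times\mathbb C$, with coordinates $(w,\lambda)$. Let $F,G$ be smooth germs at $0$ such that $\bar\partial F=\bar\partial G=0$ on $W$ and*
$$F(0,\lambda)=c\lambda^m+O(|\lambda|^{m+1}),\qquad c\ne0,\quad m\geq1.$$
*Then there are smooth germs $q(w,\lambda)$ and $r_j(w)$ with*
$$G=qF+\sum_{j<m}r_j(w)\lambda^j\qquad\text{on }W. \tag{2.1}$$

*Proof.* An identity between smooth functions on $W$ holds there together with all derivatives. We first divide by the generic polynomial $p_b=\lambda^m+\sum_{j<m}b_j\lambda^j$, where $b\in\mathbb C^m$ and $|b|<1$.

(a) Let $P$ range over the non-zero polynomials of degree at most $m$. There is a smooth function $\theta(\lambda,P)$, positively homogeneous of degree $0$ in $P$, such that
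$$\theta=0\ \text{ for }|\lambda|\le2,\qquad \theta=1\ \text{ for }|\lambda|\ge3,\qquad \bar\partial\theta=P(\lambda)\,\Theta(\lambda,P)$$
with $\Theta$ smooth. Indeed, near a given $P$ we can take a cut-off which varies only in an annulus free of zeros of $P$. These cut-offs are patched by a partition of unity on the sphere $\|P\|=1$.

(b) Replace $W$ by its intersection with a small closed ball, and cut $G$ off outside a larger ball. The function $e=\bar\partial G$ has compact support and vanishes to infinite order on $W$.

A Whitney partition of unity on the complement of $W$ gives $e=\sum e_j$. Here $e_j$ is supported in a ball of centre $(w_j,\zeta_j)$ and radius $\delta_j$, and the concentric ball of radius $4\delta_j$ misses $W$. Furthermore,
$$\sum\delta_j^{k+2}<\infty,\qquad \|e_j\|_{C^r}=O(\delta_j^N)\quad\text{for all }r,N.$$
Thus $G=\sum Ke_j$. Put
$$\theta_j=\theta\Big(\frac{\lambda-\zeta_j}{\delta_j},P_j\Big),\qquad P_j(\lambda)=p_b(\zeta_j+\delta_j\lambda).$$

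The function $Ke_j$ vanishes unless $|w-w_j|<\delta_j$. At the points of $W$ which satisfy this inequality, $|\lambda-\zeta_j|>3\delta_j$. Therefore $\theta_jKe_j=Ke_j$ on $W$. Since $\theta_je_j=0$, we also have
$$\bar\partial(\theta_jKe_j)=p_b\,\tilde e_j,\qquad \tilde e_j=\delta_j^{-1}\,\Theta\Big(\frac{\lambda-\zeta_j}{\delta_j},P_j\Big)Ke_j .$$

The leading coefficient of $P_j$ is $\delta_j^m$, so every derivative of the factor in front of $Ke_j$ is bounded by a power of $1/\delta_j$. Hence $\tilde e=\sum\tilde e_j$ is smooth in $(w,\lambda,b)$, with compact support in $\lambda$. As $\theta_jKe_j$ vanishes at $\lambda=\infty$, it equals $K(p_b\tilde e_j)$. Summing over $j$, we get on $W$
$$G=K(p_b\tilde e)=p_b\,K\tilde e-\frac1\pi\int\frac{p_b(\lambda)-p_b(\zeta)}{\lambda-\zeta}\,\tilde e(w,\zeta,b)\,dA(\zeta). \tag{2.2}$$
The last term is a polynomial in $\lambda$ of degree less than $m$, with smooth coefficients.

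(c) Apply (2.2) to $F$, obtaining $F=Q\,p_b+R$ on $W$. Take Taylor series at the origin in $(w,\lambda,\bar\lambda)$ and set $w=\bar\lambda=0$. At $b=0$ this shows that $R=0$ and that $Q$ is a unit of $\mathbb C[[\lambda]]$.

Differentiating in $b$ at $b=0$ gives $\delta R=-Q\,\delta p$ modulo $\lambda^m$, and this linear map is invertible. The implicit function theorem provides a smooth $b(w)$ with $R=0$. Then $F$ is a unit times $p_{b(w)}$ on $W$, and (2.2) with $b=b(w)$ gives (2.1). ∎

## 3. The case of a surface

In this section $M=\mathbb R^2$, with coordinates $(x,t)$, and $\chi$ is any monic polynomial in $\lambda$ with smooth coefficients and $\chi(o)=0$. The blow-down used below follows the twistor constructions of [8] and [1].

We shall need the following consequence of the Nijenhuis–Woolf theorem ([11]; see [14, Section 5]). *Let $\ell$ be a complex tangent line at a point of a smooth almost complex four-manifold. Then a neighbourhood of the point has a smooth foliation by pseudoholomorphic discs, and the disc through the point can be taken tangent to $\ell$.*

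**Theorem 4.** *Let $a,g\in\mathcal O$, let $V=\partial_t-a\partial_x$, and suppose that $V\chi\equiv0$. Assume one of the following:*

1. *$a(o)\notin\mathbb R$;*
2. *$\lambda_0$ is real, $a$ is real for real $\lambda$, and $\partial_\lambda a(o)\neq0$.*

*Then there is $v\in\mathcal E$ such that*
$$Vv\equiv g,\qquad\bar\partial v\equiv0. \tag{3.1}$$
*If $g=0$, then $v$ can be chosen with $\partial_xv(o)\ne0$.*

*Proof.* The fields $V$ and $\bar\partial$ commute. In case 1 they span the $(0,1)$-tangent bundle of a complex structure, for which $\lambda$ is holomorphic. The Newlander–Nirenberg theorem [10] completes $\lambda$ to a holomorphic chart, and the Dolbeault lemma solves $Vv=g$, $\bar\partial v=0$. This proves both assertions.

In case 2 we may assume $\lambda_0=0$. Write $\lambda=s+i\eta$ and $V\chi=c\chi$, where $c\in\mathcal O$. A function will be called *flat* if it vanishes to infinite order on $\{\eta=0\}$.

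**(a) Approximate solutions.** By Borel's lemma, every smooth function on $\{\eta=0\}$ has an extension $F$ with $\bar\partial F$ flat. If $\bar\partial F$ is flat and $F$ vanishes on $\{\eta=0\}$, then $F$ is flat.

On $\{\eta=0\}$ the field $V$ is real, so transport equations can be solved there with data at $t=0$. Extending the solutions, we obtain functions $u,k,\tilde v$ for which
$$Vu,\quad\bar\partial u,\qquad Vk-c,\quad\bar\partial k,\qquad V\tilde v-g,\quad\bar\partial\tilde v$$
are flat. We take $u=x$ on $\{t=\eta=0\}$, and $\tilde v=0$ if $g=0$.

The function $u$ is real on $\{\eta=0\}$, so $u=\xi+i\eta\tau$ with smooth real $\xi$ and $\tau$. On $\{\eta=0\}$ the Cauchy–Riemann equations give $\tau=\partial_su$. At $o$ we therefore have
$$\xi=\tau=0,\qquad\partial_x\xi=1,\qquad\partial_x\tau=0,\qquad V\tau=\partial_t\tau=\partial_\lambda a\neq0 .$$
Hence $(\xi,\tau,\lambda)$ are coordinates, and
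$$V\bar u=Vu-2i\eta V\tau\quad\text{is }\eta\text{ times a unit.} \tag{3.2}$$
Fix $\varepsilon>0$ so that all this holds for $|\xi|,|\tau|,|\lambda|\le2\varepsilon$.

**(b) The blow-down.** Consider the map
$$\beta=(u,\lambda)=(\xi+i\eta\tau,\lambda)$$
into $\mathbb C^2$, with coordinates $(z,\lambda)$, and restrict it to $|\tau|\le\varepsilon$. Near the origin its image is the double wedge
$$W=\{|\operatorname{Im}z|\le\varepsilon|\eta|\},$$
and it is a diffeomorphism over the interior of $W$.

Every flat function $F$ *descends*, that is, $F=F_0\circ\beta$ with $F_0$ smooth on $\mathbb C^2$ and flat. Indeed, we take
$$F_0=\psi(\operatorname{Im}z/\eta)\,F(\operatorname{Re}z,\operatorname{Im}z/\eta,\lambda),$$
where $\psi=1$ on $[-\varepsilon,\varepsilon]$ and $\psi$ is supported in $(-2\varepsilon,2\varepsilon)$. All derivatives of $F_0$ are $O(|\eta|^N)$ for every $N$.

In this step and the next, forms on $\mathbb C^2$ involve all four real variables. For flat $F_1,F_2$ there is a smooth one-form $\kappa[F_1,F_2]=A\,d\bar z+A'd\bar\lambda$, with flat coefficients, which takes the values $F_1$ on $\beta_*V$ and $F_2$ on $\beta_*\bar\partial$. Its coefficients are obtained by descending $F_1/V\bar u$ and $F_2-(F_1/V\bar u)\,\bar\partial\bar u$, which are flat by (3.2).

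Let $J$ be the almost complex structure near $0\in\mathbb C^2$ with the $(1,0)$-forms
$$d\lambda,\qquad dz-\kappa[Vu,\bar\partial u].$$
It is standard at the origin. The vectors $\beta_*V$ and $\beta_*\bar\partial$ are of type $(0,1)$, so $J$ is integrable in the interior of $W$.

The function $e^{-k}\chi$ also descends. On $\{\eta=0\}$ it is annihilated by $V$, so it equals $\phi(\xi,s)$ for a smooth function $\phi$. Extend $\phi$ to $\mathbb C^2$ so that $\partial_{\bar z}\phi$ and $\partial_{\bar\lambda}\phi$ vanish to infinite order on $\mathbb R^2$. Then $e^{-k}\chi-\phi\circ\beta$ vanishes on $\{\eta=0\}$ and has flat $\bar\partial$, so it is flat. Consequently,
$$e^{-k}\chi=\chi_0\circ\beta,$$
where $\chi_0$ is smooth and has the same Taylor series at $0$ as $\phi$.

This series involves only $z$ and $\lambda$. It is non-zero, because $\phi(0,s)$ is a unit times $\chi(0,s)$. Let $\phi_m$ be its lowest homogeneous part, and choose $b\in\mathbb C$ with $\phi_m(b,1)\neq0$. We note that on $W$
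$$d\chi_0=\chi_0\,\kappa[c-Vk,-\bar\partial k]\qquad\text{on vectors of type }(0,1). \tag{3.3}$$

**(c) Adapted coordinates.** Foliate a neighbourhood of $0$ by $J$-holomorphic discs, with the disc through $0$ tangent to the line $z=b\lambda$. Let $w$ be a smooth complex function which is constant on the discs and satisfies $w(0)=0$ and $dw(0)=dz-b\,d\lambda$. In the coordinates $(w,\lambda)$, the vectors of type $(0,1)$ are spanned by
$$B_1=\partial_{\bar\lambda},\qquad B_2=\partial_{\bar w}-\mu\,\partial_w,\qquad\mu(0)=0 .$$
From now on $K$ acts in $\lambda$ at fixed $w$.

Since $[B_1,B_2]=-(B_1\mu)\partial_w$, integrability gives $B_1\mu=0$ and $[B_1,B_2]=0$ on $W$. By (3.3), $B_1\chi_0=c_0\chi_0$ on $W$ for a smooth function $c_0$. After replacing $\chi_0$ by $e^{-Kc_0}\chi_0$, we have $B_1\chi_0=0$ on $W$. On $\{w=0\}$ the leading term of $\chi_0$ is a non-zero multiple of $\lambda^m$. Theorem 3 therefore applies with $F=\chi_0$.

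Put $\kappa=\kappa[g-V\tilde v,-\bar\partial\tilde v]$ and $g_i=\kappa(B_i)$. We have $\bar\partial(g-V\tilde v)=V(-\bar\partial\tilde v)$, so the $(0,1)$-part of $\kappa$ is $\bar\partial_J$-closed in the interior of $W$. Hence $B_1g_2=B_2g_1$ on $W$. Set
$$v_1=Kg_1,\qquad G=g_2-B_2v_1 .$$
Then $B_1G=0$ on $W$.

It now suffices to find $v_2=\sum_{j<m}h_j(w)\lambda^j$ such that $B_2v_2-G$ is a smooth multiple of $\chi_0$ on $W$. Indeed, $d(v_1+v_2)-\kappa$ then vanishes on $B_1$ and is a multiple of $\chi_0$ on $B_2$. The vectors $\beta_*V$ and $\beta_*\bar\partial$ are smooth combinations of $B_1$ and $B_2$, so
$$v=\tilde v+(v_1+v_2)\circ\beta$$
satisfies (3.1).

**(d) The elliptic system.** By Theorem 3, on $W$ and modulo $\chi_0$,
$$\mu\lambda^j=\sum_{l<m}S_{lj}(w)\lambda^l,\qquad G=\sum_{l<m}G_l(w)\lambda^l .$$
It is therefore enough to solve the following determined system near $w=0$:
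$$\partial_{\bar w}h-S(w)\,\partial_wh=(G_l),\qquad h=(h_0,\dots,h_{m-1}). \tag{3.4}$$

Since $\mu(0)=0$, comparison of Taylor series gives $S_{lj}(0)=0$ for $l\le j$. After rescaling $h_1,\dots,h_{m-1}$, dilating $w$ and cutting off, we may assume that $S$ and $(G_l)$ are supported in the unit disc and that $S$ has arbitrarily small $C^{1/2}$-norm.

Let $K_w$ be the Cauchy transform in $w$, and let $\mathbf e=(1,0,\dots,0)$. The substitution $h=w\mathbf e+K_w\rho$ turns (3.4) into
$$\rho-S\,\partial_wK_w\rho=S\mathbf e+(G_l).$$
The operator $\partial_wK_w$ is bounded on $C^{1/2}$-functions supported in the unit disc, so a Neumann series solves this equation. The system (3.4) is elliptic, and hence $h$ is smooth.

If $g=0$, then $v_1=G=0$ and we take $G_l=0$. In that case $\rho$ is small and $dh_0(0)$ is close to $dw$. Since $dw(\beta_*\partial_x)\ne0$ at $o$, it follows that $\partial_xv(o)\neq0$. ∎

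**Remark.** The structure $J$ need not be integrable outside $W$. Working modulo $\chi_0$ leaves only one complex variable $w$, and in one variable no integrability condition arises.

## 4. A Frobenius theorem modulo a polynomial

We return to arbitrary $n\ge2$. The induction below is the one used in splitting theorems for Poisson structures and Lie algebroids (cf. [17]). Although the pencil is complex, it contains enough real vector fields, and they depend smoothly on $\lambda$ across the real axis.

**Theorem 5.** *Let $\chi$ be monic in $\lambda$, with smooth coefficients and $\chi(o)=0$. Let $\alpha$ be a one-form, polynomial in $\lambda$ with real coefficients, which satisfies (1.3) near $o$. Then:*

(a) *there is $u\in\mathcal O$ with $du\wedge\alpha\equiv0$, $du(o)\ne0$ and $u(0,\lambda)=0$;*

(b) *for every one-form $\gamma$ with coefficients in $\mathcal O$ and $d\gamma\wedge\alpha\equiv0$, there is $v\in\mathcal O$ with $(dv-\gamma)\wedge\alpha\equiv0$.*

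*Proof.* We first find, by induction on $n$, a germ $v\in\mathcal E$ such that
$$(dv-\gamma)\wedge\alpha\equiv0,\qquad\bar\partial v\equiv0, \tag{4.1}$$
and such that $dv(o)\neq0$ if $\gamma=0$.

For $n=2$, choose coordinates with $\alpha(\partial_x)\neq0$ at $o$, and put $a=\alpha(\partial_t)/\alpha(\partial_x)$. The field $V=\partial_t-a\partial_x$ spans $\ker\alpha$, and $V\chi\equiv0$. The condition $\operatorname{Re}\alpha\wedge\alpha'\ne0$ gives case 1 of Theorem 4 if $\lambda_0\notin\mathbb R$, and case 2 otherwise. We apply that theorem with $g=\gamma(V)$.

For $n\ge3$, choose a hypersurface $M'\ni0$ on which $\operatorname{Re}\alpha$ and $\alpha'$ remain independent at $o$. All hypotheses restrict to $M'$, so (4.1) has a solution there.

There is a real vector field $Y$, smooth in $\lambda$ and transversal to $M'$, which is annihilated by $\operatorname{Re}\alpha$ and $\alpha'$. Then $\alpha(Y)=0$, and so $Y\chi=c\chi$ for some $c\in\mathcal E$. Extend $v$ from $M'$ by the equation $Yv=\gamma(Y)$.

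Complete $Y$ to a frame of $\ker\alpha$ by fields $E_1,\dots,E_{n-2}$ which are tangent to $M'$ along $M'$. Put $F_0=\bar\partial v$ and $F_j=(dv-\gamma)(E_j)$. Then
$$YF_0=-(dv-\gamma)(\bar\partial Y),\qquad YF_j=(dv-\gamma)([Y,E_j])-d\gamma(Y,E_j).$$
Here $\alpha(\bar\partial Y)=0$, while $\alpha([Y,E_j])\equiv0$ and $d\gamma(Y,E_j)\equiv0$ by assumption. The vector $F=(F_j)$ therefore satisfies a linear system
$$YF=CF+\chi H$$
with smooth $C$ and $H$.

On $M'$ we have $F=\chi Q'$ for a smooth $Q'$. Let $Q$ solve $YQ=(C-c)Q+H$ with $Q|_{M'}=Q'$. Then $F$ and $\chi Q$ solve the same Cauchy problem, so $F=\chi Q$. This is (4.1).

Finally, write $\bar\partial v=\chi h$ and replace $v$ by $v-\chi\,(Kh-Kh(o))$. The new germ belongs to $\mathcal O$ and has the same differential at $o$. It still satisfies (4.1), because $d\chi\wedge\alpha\equiv0$. This proves (b). For (a), take $\gamma=0$ and $u=v-v(0,\lambda)$. ∎

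## 5. Companion forms

From now on $L$ is a smooth gl-regular Nijenhuis tensor. We apply Theorem 5 at every eigenvalue of $L(0)$. This gives functions on $M\times D$, holomorphic in $\lambda$, where $D$ is a conjugation-invariant union of small disjoint discs around the eigenvalues. We shrink $M$ so that a fixed contour in $D$ encloses the spectrum of $L(x)$ for all $x$. The symbol $\oint$ denotes integration over this contour, divided by $2\pi i$.

**Theorem 6.** *Near every point, $L$ has the first companion form (0.1) in some smooth coordinates.*

*Proof.* Take $\alpha$ from (1.2), and let $u$ be given by Theorems 2 and 5(a). Hermite's interpolation formula
$$U(\lambda)=\oint\frac{u(\zeta)}{\chi(\zeta)}\,\frac{\chi(\zeta)-\chi(\lambda)}{\zeta-\lambda}\,d\zeta$$
gives $u=U+q\chi$, where $U$ is a polynomial of degree less than $n$ with smooth coefficients.

Since $u(0,\cdot)=0$, we have $q(0,\cdot)=0$. Hence $dU=du\ne0$ at $(0,\lambda_0)$ for every eigenvalue $\lambda_0$. Also $dU\wedge\alpha\equiv0$, so $dU\equiv dU(e_n)\,\alpha$. By (1.2), the polynomial $(\lambda-L)^*dU$ is divisible by $\chi$.

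Both properties persist when $U$ is replaced by the coefficientwise real part of $cU$, for $c\in\mathbb C$ outside finitely many real lines. We may therefore assume that
$$U=x_1\lambda^{n-1}+\dots+x_n$$
with real functions $x_k$. Comparing leading coefficients, we obtain
$$(\lambda-L)^*dU=\chi\,dx_1, \tag{5.1}$$
and this identity is (0.1).

It remains to see that the $x_k$ are coordinates. By (0.1), the span $E\subset T_0^*M$ of the $dx_k$ is $L^*$-invariant. Let $\chi_E$ be the characteristic polynomial of $L^*|_E$. At $x=0$, formula (5.1) gives
$$dU=\frac{\chi}{\chi_E}\,\operatorname{adj}(\lambda-L^*|_E)\,dx_1 .$$
If $E$ were a proper subspace, $dU$ would vanish at a root of $\chi/\chi_E$, which is an eigenvalue. Hence $E=T_0^*M$. ∎

**Theorem 7.** *Near every point, $L$ has the second companion form (0.2) in some smooth coordinates.*

*Proof.* In the coordinates of Theorem 6 we may take $\omega_k=dx_k$ in (1.2), so that $\alpha=dU$. Contracting the relation $d\chi\wedge dU\equiv0$ with $\partial_{x_n}$, we get
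$$d\chi=\chi\gamma+k\,dU,\qquad k=\partial_{x_n}\chi,$$
where $\gamma$ is polynomial in $\lambda$ with real coefficients. Apply $d$ and multiply by $dU$. This gives
$$\chi\,d\gamma\wedge dU=-d\chi\wedge\gamma\wedge dU=0 .$$

By Theorem 5(b), there is $v$ with $(dv-\gamma)\wedge dU\equiv0$. Averaging, we may assume that $v(\bar\lambda)=\overline{v(\lambda)}$. Put
$$\Omega=\frac{e^v\,dU}{\chi}=e^v(\lambda-L)^{*-1}dx_1 . \tag{5.2}$$
Both $(\lambda-L)^*\Omega$ and
$$d\Omega=e^v\,\frac{(dv-\gamma)\wedge dU}{\chi}$$
are holomorphic in $\lambda\in D$. Consequently, the real one-forms $\theta_j=\oint\lambda^j\Omega\,d\lambda$ are closed and satisfy $L^*\theta_j=\theta_{j+1}$.

By (5.2), $\theta_0$ is the image of the cyclic covector $dx_1$ under the invertible operator $\exp v(L^*)$, which commutes with $L^*$. Hence $\theta_0$ is cyclic. Any primitives $y_1,\dots,y_n$ of $\theta_0,\dots,\theta_{n-1}$ are the required coordinates. ∎

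**Remark.** In the terminology of [4], $dy_1$ is a regular conservation law and $x_1L^{n-1}+\dots+x_n\mathrm{Id}$ is a regular symmetry. Both therefore exist at every point in the smooth category.

## 6. The Poincaré lemma and cotangent lifts

**Theorem 8.** *Let $L$ be a smooth gl-regular Nijenhuis tensor. A smooth two-form $\sigma$ is locally of the form $d(L^*df)$ if and only if $d\sigma=0$ and $d_L\sigma=0$.*

*Proof.* Necessity follows from $d(L^*df)=dd_Lf$ and the relations $d_L^2=0$, $dd_L=-d_Ld$.

For sufficiency, put $R=(\lambda-L)^{-1}$ and $\Sigma(X,Y)=\sigma(RX,RY)$. By (1.1), $d\Sigma=0$ outside the spectrum. In first companion coordinates,
$$R^*dx_1=\frac{dU}{\chi},\qquad R^*dx_{k+1}=\lambda R^*dx_k-f_kR^*dx_1-dx_k .$$
So each $R^*dx_k$ is a polynomial multiple of $dU/\chi$ plus a polynomial one-form. With $\Omega$ as in (5.2), it follows that
$$\Sigma=\gamma\wedge\Omega+\Sigma_0,$$
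where $\gamma$ and $\Sigma_0$ are holomorphic in $\lambda\in D$.

Since $d\Sigma=0$ and $d\Omega$ is holomorphic, $d\gamma\wedge\Omega$ is holomorphic. This means that $d\gamma\wedge dU\equiv0$. Theorem 5(b) gives $h$ with $(dh-\gamma)\wedge dU\equiv0$, and then $d(h\Omega)-\Sigma$ is holomorphic.

The forms $\vartheta_j=\oint\lambda^jh\,\Omega\,d\lambda$ therefore satisfy
$$\vartheta_1=L^*\vartheta_0,\qquad d\vartheta_j=\oint\lambda^j\Sigma\,d\lambda .$$
As $\Sigma=\lambda^{-2}\sigma+O(\lambda^{-3})$ at infinity, we get $d\vartheta_0=0$ and $d\vartheta_1=\sigma$. We take for $f$ a primitive of $\operatorname{Re}\vartheta_0$. ∎

The link between this equation and bi-Hamiltonian normal forms goes back to Turiel's work on regular points (cf. [16]). Let $\omega_M=d(p_i\,dx^i)$ be the canonical form on $T^*M$, and let $\theta_L=p_iL^i_j\,dx^j$. The lift $\mathcal H(L)$ of [6] is the Nijenhuis tensor determined by $\omega_M(\mathcal H(L)\cdot,\cdot)=d\theta_L$. It projects onto $L$.

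**Corollary.** *Let $N$ be a smooth Nijenhuis tensor on a symplectic manifold $(Z,\omega)$ such that $\omega(N\cdot,\cdot)$ is a closed two-form. Suppose that $N$ projects, along a Lagrangian fibration $\pi:Z\to M$, onto a gl-regular tensor $L$. Then $(Z,\omega,N)$ is locally isomorphic over $M$ to $(T^*M,\omega_M,\mathcal H(L))$.*

*Proof.* The tensor $L$ is Nijenhuis, being the projection of $N$. Identify $(Z,\omega)$ locally with an open set in $(T^*M,\omega_M)$.

The tensors $N$ and $\mathcal H(L)$ are $\omega$-self-adjoint and have the same projection. So the closed form $\omega(N\cdot,\cdot)-d\theta_L$ is annihilated by vertical vectors. It equals $\pi^*\sigma$ for a closed form $\sigma$, and $N-\mathcal H(L)$ has vertical values. This gives
$$\omega(N^2\cdot,\cdot)=\omega(\mathcal H(L)^2\cdot,\cdot)+\pi^*i_L\sigma .$$
The first two forms are closed because $N$ and $\mathcal H(L)$ are Nijenhuis ([7], [16]). Hence $d_L\sigma=-d\,i_L\sigma=0$.

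By Theorem 8, $\sigma=d(L^*df)$. The translation $p\mapsto p+df$ preserves $\omega_M$ and pulls $d\theta_L$ back to $d\theta_L+\pi^*\sigma=\omega(N\cdot,\cdot)$. ∎

## Conclusions

The companion form theorem of [3] holds in the $C^\infty$ category at all points, and so does the Poincaré lemma for $dd_L$ on two-forms. Both are consequences of one Frobenius theorem for the pencil of Lie algebroids given by the cotangent lift.

The assumption of gl-regularity enters through the fact that the anchors have corank at most one. This is what allows the reduction to an elliptic system in a single complex variable. For larger corank the corresponding system would be overdetermined, and that case is not treated here. We have also not estimated the loss of derivatives for tensors of finite smoothness.
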